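# Model-Free Imputation and Optimal Inference with Incomplete Network Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network surveys usually interview only part of the population, so links between two non-respondents are lost. General methods for repairing such data rely on a model of link formation. We show that no model is needed. Take a network on $N$ individuals with degrees at most $D$, and interview each individual with probability $p$, where $pD\gg\log^2N$. We consider a class of GMM problems that includes regressions on degree, Katz–Bonacich and eigenvector centrality, the linear-in-means model, and binary choice games. We construct estimates and clustered standard errors that differ from their complete-network counterparts by $O_P(1/(p\sqrt{ND}))$, and we prove a matching minimax lower bound. A sample therefore reproduces the complete-network estimate up to $o_P(N^{-1/2})$, uniformly over networks, if and only if $p^2D\to\infty$. Adaptive surveys cannot lower this threshold. The method has no bandwidth. It uses complex survey weights that vanish on non-respondents and have all moments equal to one.

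## 1 Introduction

Empirical work on social networks relates outcomes to quantities such as a household's centrality or the average behavior of its friends (Bramoullé et al., 2009; Banerjee et al., 2013). These quantities depend on the whole network. An egocentric survey records only the links of its respondents, and treating the result as complete biases the estimates (Chandrasekhar and Lewis, 2016).

Sun and Zhang (2026) impute the missing links under a smooth graphon and prove that the resulting GMM estimators are consistent. Their limit distribution contains a smoothing bias, and they leave downstream inference open. Behind this problem lies a basic question: when can a sample replace a census of the network?

We answer this question for a broad class of analyses. Our method imputes the quantities that enter the moment conditions and never predicts an individual link. It has three advantages.

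First, it uses no formation model. The network may be dense or sparse, may consist of one component or many villages, and may have formed strategically. We need no latent space, no smooth graphon and no informativeness condition.

Second, it gives valid inference. With $M$ dense villages and $n$ respondents in each, our estimator is within $O_P(1/(n\sqrt M))$ of the census estimator. Ordinary clustered confidence intervals remain valid even if $M$ grows faster than every power of $n$.

Third, its rate is optimal. With degrees of order $D$, a sampling fraction $p\gg D^{-1/2}$ gives census accuracy, provided $pD\gg\log^2N$. When $p=O(D^{-1/2})$, no survey and no estimator can guarantee this.

The technical difficulty is nonlinearity. A statistic computed from $pD$ sampled friends has variance of order $1/(pD)$, and a nonlinear moment turns this variance into a bias of the same order. The bias does not average out across individuals or villages, and for equilibrium quantities it travels along paths of every length. We remove it at all orders with random complex weights. One linear correction, which uses the complete friend lists of respondents, then removes the leading variance.

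**Related literature.** Chandrasekhar and Lewis (2016) give analytical corrections for particular statistics and otherwise reconstruct the network from a parametric model. Boucher and Houndetoungan (2025) require a consistent estimate of the network's distribution. Hayes and Levin (2026) use low-rank structure. Hsieh et al. (2024) reweight several network-level statistics without a formation model.

The closest inference result is that of Qi (2026). For a binary choice game on a dense network with parametric logit link formation and degree heterogeneity, Qi shows that $n\gg\sqrt N$ respondents suffice for equivalence to the complete-network estimator. We obtain this threshold without a link model, extend it to sparse networks and other analyses, and show that it is necessary over our class.

The closest model-free result is that of Klusowski and Wu (2018). For counts of a fixed connected subgraph, their signed-weight estimators attain what is, in our normalization, the rate $1/(p\sqrt{ND})$. They prove optimality for cliques and small subgraphs. Subgraph counts are polynomials in the links, so the bias problem does not arise for them. We reach the same rate for nonlinear, implicitly defined features and for GMM estimators.

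Complex auxiliary noise was used to correct Gaussian measurement error by Stefanski (1989) and Novick and Stefanski (2002). Our weights adapt that idea to non-response. The linear correction is in the spirit of augmented inverse probability weighting (Robins et al., 1994). Our stopped-martingale argument resembles the proof of a random matrix local law by von Soosten and Warzel (2019).

Section 2 describes the method, and Section 3 bounds the imputation error. Section 4 treats downstream inference and the lower bound. Section 5 concludes. The appendices contain the proofs.

## 2 Method

Throughout, $|\cdot|$ and $\|\cdot\|$ denote Euclidean and operator norms, and a prime denotes transposition without conjugation.

### 2.1 Network Features

Let $A\in\{0,1\}^{N\times N}$ be symmetric with zero diagonal. Here $N\ge3$ counts the entire population, so separate villages correspond to diagonal blocks of $A$. Let $D\in[1,N]$ bound the degrees, and put $\bar A=A/D$ and $d_i=\sum_j\bar A_{ij}$. Individual $i$ has attributes $W_i$ and an outcome $Y_i$. We hold the population fixed.

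The network enters the analysis through *features* $x_i\in\mathbb R^q$ that solve
$$
x_i=\sum_{j=1}^N K_{ij}\,g_j(x_j),\qquad i=1,\dots,N. \tag{2.1}
$$
The maps $g_j$ are known. The $q\times q$ matrix $K_{ij}$ is a known function of $A_{ij}$ and of the attributes of $i$ and $j$. In the examples, $c>0$ is fixed, and $K_{ij}=\bar A_{ij}I$ unless stated otherwise.

**Example 1 (Degree and the linear-in-means model).** Let each coordinate of $g_j$ depend only on earlier coordinates. The choice $g_j(x)=(1,W_j,x^{(2)}/x^{(1)})$ gives
$$
x_i^{(1)}=d_i,\qquad x_i^{(2)}/x_i^{(1)}=(GW)_i,\qquad x_i^{(3)}/x_i^{(1)}=(G^2W)_i,
$$
where $G$ is the row-normalized adjacency matrix. These features yield the instruments $X$ of Bramoullé et al. (2009). Within each village, $X'GY=\sum_j(G'X)_jY_j$, and $(G'X)_j=\sum_i\bar A_{ji}X_i/d_i$ is a further feature. Outcomes therefore need not be bounded. We assume $|W_i|\le1/c$, and $d_i\ge c$ whenever we divide by $d_i$. Diffusion centrality has the same recursive form.

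**Example 2 (Katz–Bonacich centrality).** With $g_j(x)=1+\beta x$, we have $\mathbf 1+\beta x=(I-\beta\bar A)^{-1}\mathbf 1$. We assume $|\beta|\,\|\bar A\|\le1-c$ and $|\beta|,|x_i|\le1/c$.

**Example 3 (Eigenvector centrality).** Consider a village of size $N_m\ge cD$. Let $\lambda$ be the largest eigenvalue of its block of $\bar A$, with nonnegative eigenvector $\phi$ satisfying $\sum_i\phi_i^2=N_m$. Then $x_i=(\lambda\phi_i,\lambda^2)$ solves (2.1) with
$$
K_{ij}=\operatorname{diag}(\bar A_{ij},1/N_m)\ \text{ within the village},\qquad g_j(t,s)=(t/\sqrt s,\ t^2).
$$
We assume that $\lambda\ge c$, that all other eigenvalues are at most $\lambda-c$, and that $\max_i\phi_i\le1/c$. In a dense village the last bound follows from the first, after a change of $c$.

**Example 4 (Binary choice game).** Let $\Lambda$ be the logistic function and take $g_j(d,t)=(1,\Lambda(W_j'\beta+\gamma t/d))$. Then $t_i/d_i$ is the equilibrium average choice probability of $i$'s friends. We assume $|\gamma|/4\le1-c$, $d_i\ge c$, and $|W_i|,|\beta|\le1/c$. Here the features depend on the parameter to be estimated.

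### 2.2 Data

We observe $(W_i,Y_i)$ for everyone. We observe $A_{ij}$ when $i$ or $j$ belongs to the sample $\mathcal S$. Each individual is sampled with known probability $p$.

### 2.3 Imputation

The usual survey weight is $\mathbf 1\{i\in\mathcal S\}/p$. Its mean is one but its higher moments are not, and this causes the bias. No real weight that vanishes with positive probability can have its first two moments equal to one. A complex weight can.

Put $R=2/p$. For $i\notin\mathcal S$, set $\eta_i=-1$. For $i\in\mathcal S$, set $\eta_i=Re^{\mathrm i\vartheta_i}$, where the angles are drawn independently from the density
$$
\frac1{2\pi p}\left\{1-(1-p)\frac{R^2-1}{|Re^{\mathrm i\vartheta}+1|^2}\right\},\qquad 0\le\vartheta<2\pi. \tag{2.2}
$$
The weights are $w_i=1+\eta_i$. They vanish outside the sample.

**Lemma 1.** *Expression (2.2) is a probability density. For every $h$ holomorphic near $\{|t|\le R\}$, we have $\mathbb Eh(\eta_i)=h(0)$. In particular, $\mathbb Ew_i^k=1$ for all $k\ge1$. Moreover, $\mathbb E|\eta_i|\le3$ and $\mathbb E|\eta_i|^2\le5/p$.*

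**Algorithm 1 (Imputation of a known function $\psi_i(x_i)$).**

*Step 1: Solve the weighted system.* For all $i$,
$$
\hat x_i=\sum_{j\in\mathcal S}K_{ij}w_jg_j(\hat x_j). \tag{2.3}
$$

*Step 2: Solve for a linear correction.* For $i\in\mathcal S$,
$$
\hat v_i=\sum_{j=1}^NK_{ij}(1-w_j)g_j(\hat x_j)+\sum_{j\in\mathcal S}K_{ij}w_j\nabla g_j(\hat x_j)\hat v_j. \tag{2.4}
$$

*Step 3: Impute.* Set
$$
\hat\psi_i=\psi_i(\hat x_i)+w_i\nabla\psi_i(\hat x_i)'\hat v_i, \tag{2.5}
$$
where the second term is zero for $i\notin\mathcal S$. Downstream estimation uses the real part of $\hat\psi_i$.

Every $K_{ij}$ used here has an endpoint in $\mathcal S$. Steps 1 and 2 do not depend on $\psi$.

To see how the method works, take $x_i=d_i$ and $\psi_i(x)=x^2$. With $\delta_i=\sum_j\bar A_{ij}\eta_j$,
$$
\hat\psi_i-d_i^2=-\delta_i^2-2\eta_i(d_i+\delta_i)\delta_i.
$$
The correction has removed every term linear in $\eta$, and by Lemma 1 the remaining terms have mean zero. With the usual weights, their mean would be $-(1-p)d_i/(pD)$. This exceeds our target rate by a factor of order $\sqrt{N/D}$.

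## 3 Theory for Imputation

**Assumption 1 (Sampling).** Given the population, individuals enter $\mathcal S$ independently with probability $p$.

Known unequal probabilities that are at least $p$ reduce to this case by randomly discarding respondents.

**Assumption 2 (Regularity Conditions).** For a constant $L\ge1$:

(i) **(Bounded weights)** $|K_{ij}|\le L/D$ and $\sum_j(|K_{ij}|+|K_{ji}|)\le L$.

(ii) **(Analyticity)** $g_j$ is holomorphic and bounded by $L$ on $B_j=\{y\in\mathbb C^q:|y-x_j|<1/L\}$.

(iii) **(Non-degeneracy)** $\|(I-K\operatorname{diag}\{\nabla g_j(x_j)\})^{-1}\|\le L$.

Part (ii) concerns the researcher's formulas and places no smoothness on link formation. Part (iii) says that the features are stably determined in the complete network. For eigenvector centrality it is an eigen-gap condition. Appendix C verifies Assumption 2 in Examples 1–4.

**Theorem 2 (Imputation errors).** *Let Assumptions 1 and 2 hold, and fix $\nu\ge2$. There are positive constants $r,C,C_0$, depending only on $(L,q,\nu)$, with the following property. If $pD\ge C_0\log^2N$, there is an event $\mathcal E$ of probability at least $1-N^{-\nu}$ such that:*

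*(i) On $\mathcal E$, system (2.3) has exactly one solution with $\max_i|\hat x_i-x_i|\le r$. This solution satisfies $\max_i|\hat x_i-x_i|\le C\log N/\sqrt{pD}$, and (2.4) is uniquely solvable.*

*(ii) For any functions $\psi_i$ that are holomorphic on $B_i$ and bounded there by $b_i$,*
$$
\mathbb E\left[\Big|\sum_{i=1}^N\{\hat\psi_i-\psi_i(x_i)\}\Big|^2\mathbf 1_{\mathcal E}\right]\le\frac{C}{p^2D}\sum_{i=1}^Nb_i^2. \tag{3.1}
$$

The bound includes the bias. Although the imputation errors are dependent, they add up no faster than centered, uncorrelated errors with variance of order $1/(p^2D)$. This holds for any weighting of individuals and any analytic transformation of their features.

**Examples 1–4 (Continued).** The solution in part (i) can be selected from the data. In Examples 1 and 2, system (2.3) has no other solution.

In Example 3, take the eigenvalue $\hat\lambda$ of the village block of $\bar A\operatorname{diag}(w)$ with the largest real part, and put $\hat s_i=\hat\lambda^2$. Normalize its eigenvector $\hat t$ by $N_m^{-1}\sum_jw_j\hat t_j^2=\hat\lambda^2$ and $\operatorname{Re}\sum_j\hat t_j>0$.

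In Example 4, compute a pilot equilibrium in which everyone averages over sampled friends only. Take the solution of (2.3) nearest to it in the maximum norm. Appendix C justifies these rules.

## 4 Theory for Downstream Estimation

### 4.1 Inference

Let $\psi_i(x,\alpha)$ be a real moment vector of fixed dimension, with $\alpha$ in a fixed compact convex set $\mathcal A\subset\mathbb R^{d_\alpha}$. The maps $g_j$, and hence the features, may depend on $\alpha$. Define
$$
\bar\psi(\alpha)=\frac1N\sum_i\psi_i(x_i(\alpha),\alpha),\qquad \mathcal C(\alpha)=\bar\psi(\alpha)'\Sigma\bar\psi(\alpha),
$$
where $\Sigma$ is fixed and positive definite. The *census estimator* $\tilde\alpha$ minimizes $\mathcal C$ over $\mathcal A$.

Fix any partition of the population into clusters, such as villages or single individuals. Let $\Psi(\alpha)$ be the matrix with one row $N^{-1}\sum_{i\in V}\psi_i(x_i(\alpha),\alpha)'$ for each cluster $V$. The usual clustered standard error of $\tilde\alpha_k$ is
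$$
\widetilde{\mathrm{se}}_k=\|\Psi(\tilde\alpha)\Sigma\Xi(\Xi'\Sigma\Xi)^{-1}e_k\|,\qquad \Xi=\partial_\alpha\bar\psi(\tilde\alpha).
$$
We define $\hat\alpha$ and $\widehat{\mathrm{se}}_k$ by the same formulas, replacing each moment by $\operatorname{Re}\hat\psi_i(\alpha)$. The population may now be random, with any distribution.

**Assumption 3 (GMM).** We have $N\to\infty$ and $pD/\log^2N\to\infty$. For fixed $L$ and $q$, the following hold with probability tending to one.

(i) **(Features)** Assumption 2 holds for $x(\alpha)$ at every complex $\alpha$ within distance $1/L$ of $\mathcal A$.

(ii) **(Moments)** For such $\alpha$ and for $|y|<1/L$, the maps $g_i(x_i(\alpha)+y,\alpha)$ and $\psi_i(x_i(\alpha)+y,\alpha)$ are holomorphic in $(y,\alpha)$. The second is bounded by $b_i$, where $N^{-1}\sum_ib_i^2\le L$.

(iii) **(Identification)** $\mathcal C(\alpha)-\mathcal C(\tilde\alpha)\ge|\alpha-\tilde\alpha|^2/L$ on $\mathcal A$, and $\Xi'\Xi\succeq I/L$.

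For least squares and instrumental variables in Examples 1–3, parts (i)–(iii) require only a bounded average of $Y_i^2$ and the usual rank condition.

**Theorem 3 (Equivalence to the census).** *Under Assumptions 1 and 3,*
$$
|\hat\alpha-\tilde\alpha|+|\widehat{\mathrm{se}}_k-\widetilde{\mathrm{se}}_k|=O_P(\rho_N),\qquad \rho_N=\frac1{p\sqrt{ND}}.
$$

**Corollary 4 (Valid inference).** *Suppose in addition that $(\tilde\alpha_k-\alpha_{0k})/\widetilde{\mathrm{se}}_k\to_d\mathcal N(0,1)$ and $\rho_N/\widetilde{\mathrm{se}}_k\to_p0$. Then*
$$
(\hat\alpha_k-\alpha_{0k})/\widehat{\mathrm{se}}_k\to_d\mathcal N(0,1),\qquad \widehat{\mathrm{se}}_k/\widetilde{\mathrm{se}}_k\to_p1.
$$

Two cases are of particular interest.

*Many villages with correlated errors.* This is the setting of Sun and Zhang (2026). With $M$ dense villages of comparable size, $D\asymp N/M$. Writing $n=pN/M$, Theorem 3 gives
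$$
\sqrt M(\hat\alpha-\tilde\alpha)=O_P(1/n).
$$
Root-$M$ inference thus has no additional bias or variance whenever $n/\log^2N\to\infty$. By comparison, their Theorem 4 bounds the bias by a quantity of order at least $h^2$, with a bandwidth $h\gg n^{-1/2}$. That bound is negligible only if $M=o(n^2)$.

*Root-$N$ inference.* If the census standard error is of order $N^{-1/2}$, the corollary applies whenever $p^2D\to\infty$. In one dense network, any $n\gg\sqrt N$ respondents suffice. If $D\ge\log^4N$, the condition $p^2D\to\infty$ already implies $pD/\log^2N\to\infty$.

### 4.2 Optimality

An *adaptive survey* interviews individuals one at a time and learns all links of each respondent. It may choose the next respondent using all outcomes, all attributes, earlier answers and independent randomization. Snowball sampling is an example.

**Theorem 5 (Lower bound).** *Let $D\ge144$, let $2D$ divide $N$, and let $1/D\le p\le1/2$. Let $\tilde\alpha_1$ be the census least squares slope of $Y_i$ on $d_i$. There are binary outcomes and a finite family $\mathcal G$ of networks, each with degrees at most $D$ and with the variance of $(d_i)$ at least $1/6$, such that every estimator $\check\alpha_1$ satisfies*
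$$
\max_{A\in\mathcal G}\ \mathbb P\big(|\check\alpha_1-\tilde\alpha_1|\ge c_0\rho_N\big)\ge\frac14
$$
*under Assumption 1. Here $c_0>0$ is an absolute constant. If $p\le1/144$, the same bound holds for every adaptive survey with at most $pN$ interviews in expectation.*

These regressions satisfy Assumption 3(i)–(iii) with a fixed $L$, so the rate in Theorem 3 is minimax optimal for $p\le1/2$. In the range $pD\gg\log^2N$, the census estimate can be recovered uniformly up to $o_P(N^{-1/2})$ if and only if $p^2D\to\infty$.

**Remark.** The lower bound concerns the census coefficient when no model is imposed. A correctly specified model for links or outcomes may allow faster rates.

## 5 Conclusion

For the analyses considered here, random sampling alone is enough to recover complete-network estimates and confidence intervals. The cost of the missing links is of order $1/(p\sqrt{ND})$, and it cannot be reduced without further assumptions.

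The results have limits. They require known sampling probabilities, analytic moments and $pD\gtrsim\log^2N$, which excludes bounded degrees. Path lengths and individual clustering coefficients are not of the form (2.1). We have not optimized the constants or studied performance in small samples.

## Appendix A. Proofs for Imputation

**Proof of Lemma 1.** The fraction inside the braces in (2.2) is the Poisson kernel of the disc of radius $R$ at the point $-1$. Its mean is one and its maximum is $(2+p)/(2-p)$. Since $(1-p)(2+p)\le2-p$, expression (2.2) is a density. By Poisson's formula,
$$
\mathbb Eh(\eta_i)=(1-p)h(-1)+\{h(0)-(1-p)h(-1)\}=h(0).
$$
Finally, $|\eta_i|$ equals $R$ with probability $p$ and equals one otherwise. ∎

We use the matrix Bernstein inequality (Tropp, 2012, Theorem 1.6). Let $X_j$ be independent centered complex $m\times m$ matrices with $\|X_j\|\le B$. If $\|\sum_j\mathbb EX_jX_j^*\|$ and $\|\sum_j\mathbb EX_j^*X_j\|$ are at most $v$, then
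$$
\mathbb P\Big(\Big\|\sum_jX_j\Big\|\ge t\Big)\le2m\exp\{-t^2/(2v+2Bt/3)\}.
$$

### A.1 A general system

For $z\in\mathbb C^N$, consider
$$
y_i=\sum_jK_{ij}\{g_j(y_j)+z_jf_j(y_j)\}. \tag{A.1}
$$
Assume that at $z=0$ there is a solution $y^0$, possibly complex, that satisfies Assumption 2. Assume that $f_j$ also satisfies part (ii) of that assumption.

Constants $C,c$ depend only on $(L,q,\nu)$. We fix a small $\epsilon$, then a small $r$, and finally a large $C_0$. Thus $R/D\le2/C_0$ is as small as needed. Cauchy's estimates bound all derivatives used below.

Write $\|y\|_\infty=\max_i|y_i|$ and $u_j=(1+|z_j|)^{1/2}$. Let $U,Z,J^0,F$ be block diagonal, with blocks $u_jI$, $z_jI$, $\nabla g_j(y_j^0)$ and $\nabla f_j(y_j^0)$. Put $\Gamma^0=(I-KJ^0)^{-1}K$. For a block matrix $B$, define
$$
[B]_z=\|UBU\|+\sqrt D\max_i\big(\|B_{i\cdot}U\|+\|UB_{\cdot i}\|\big)+D\max_{i,j}|B_{ij}|.
$$
Submultiplicativity of the operator norm gives, for any matrix $S$,
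$$
[BUSU\tilde B]_z\le C[B]_z\|S\|[\tilde B]_z. \tag{A.2}
$$
Set
$$
\sigma(z)=\max_i\sum_j(|K_{ij}|+|K_{ji}|)u_j^2,\qquad H(z)=U\Gamma^0ZF\Gamma^0U,
$$
and define the open sets
$$
\mathcal Z_1=\{\sigma<5L,\ \|H\|<\epsilon\},\qquad \mathcal Z_2=\{\sigma<6L,\ \|H\|<2\epsilon\}.
$$
If $\sigma(z)<6L$, Schur's test with test vector $(u_j)$ gives $\|UKU\|\le6L$. Also $\|K_{i\cdot}U\|^2$ and $\|UK_{\cdot i}\|^2$ are at most $6L^2/D$. Since $\Gamma^0=K+KJ^0(I-KJ^0)^{-1}K$, inequality (A.2) yields
$$
[K]_z+[\Gamma^0]_z\le C\qquad\text{whenever }\sigma(z)<6L. \tag{A.3}
$$

**Lemma A.1.** *For $\epsilon$ small enough, the following holds. Let $z\in\mathcal Z_2$, and let $J$ be block diagonal with $|J_j-J_j^0-z_jF_j|\le\epsilon u_j^2$. Then $I-KJ$ is invertible, and $\Gamma=(I-KJ)^{-1}K$ satisfies $[\Gamma]_z\le C$.*

**Proof.** Write $J-J^0=USU$, so that $\|S\|\le C$, and put $T=U\Gamma^0US$. By (A.3), $\|T\|\le C$ and
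$$
\|T^2\|\le C\|U\Gamma^0(J-J^0)\Gamma^0U\|\le C(\|H\|+\epsilon)\le1/2.
$$
Hence $(I-T)^{-1}=(I+T)(I-T^2)^{-1}$ is bounded. Now
$$
I-KJ=(I-KJ^0)U^{-1}(I-T)U,\qquad \Gamma=\Gamma^0+\Gamma^0US(I-T)^{-1}U\Gamma^0.
$$
Apply (A.2). ∎

**Lemma A.2.** *Fix $\epsilon>0$ and a set of indices $\mathcal I$. The vector $z_j=\eta_j\mathbf 1\{j\in\mathcal I\}$ lies in $\mathcal Z_1$ with probability at least $1-CNe^{-cpD}$, where the constants may depend on $\epsilon$.*

**Proof.** For each $i$, the sum in $\sigma$ has mean at most $4L$ and variance at most $C/(pD)$. Its terms are independent and bounded by $CR/D$. Bernstein's inequality gives $\mathbb P(\sigma\ge5L)\le2Ne^{-cpD}$. We work on $\{\sigma<5L\}$.

Block $(i,k)$ of $H$ is $\sum_ju_i\Gamma^0_{ij}z_jF_j\Gamma^0_{jk}u_k$. Delete the terms with $j=i$, and then those with $j=k$. Each deletion removes the product of a block diagonal matrix of norm at most $CR/D$ and a matrix of norm at most $C$. The remaining terms with $i=k$ form a block diagonal matrix of norm at most $CR/D$. Thus $\|H-H^\circ\|\le\epsilon/4$, where $H^\circ$ keeps only the distinct triples $(i,j,k)$.

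We use the standard decoupling by a random partition. Give each index an independent uniform color in $\{1,2,3\}$. For a coloring $\chi$, let $H^\chi$ keep the triples with colors $(1,2,3)$. Then $H^\circ=27\,\mathbb E_\chi H^\chi$ and $\|H^\chi\|\le C$. If $P_l$ projects on color $l$, then
$$
H^\chi=\sum_{j:\chi_j=2}z_jX_j,\qquad X_j=P_1U\Gamma^0_{\cdot j}F_j\Gamma^0_{j\cdot}UP_3.
$$
Fix $\chi$ and condition on the coordinates of colors 1 and 3, which determine the $X_j$. Setting the other coordinates to zero only decreases $\sigma$, so we may apply (A.3) to the resulting vector. It gives
$$
\|X_j\|+\Big\|\sum_jX_jX_j^*\Big\|+\Big\|\sum_jX_j^*X_j\Big\|\le C/D.
$$
Matrix Bernstein now gives $\mathbb P(\|H^\chi\|>\epsilon/108,\ \sigma<5L)\le CNe^{-cpD}$. Finally,
$$
\|H^\circ\|\le\epsilon/4+C\,\mathbb P_\chi(\|H^\chi\|>\epsilon/108),
$$
and Fubini's theorem and Markov's inequality finish the proof. ∎

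### A.2 Changing one weight

Let $J(y,z)$ have blocks $\nabla g_j(y_j)+z_j\nabla f_j(y_j)$. Choose $r\le1/(4L)$ so that
$$
|J_j(y,z)-J_j^0-z_jF_j|\le\epsilon u_j^2/2\qquad\text{whenever }\|y-y^0\|_\infty\le2r.
$$
Lemma A.1 then applies to averages of $J(y,z)$ over segments in this ball. For $z\in\mathcal Z_2$, system (A.1) therefore has at most one solution in the ball.

Let $\Omega$ be the set of $z\in\mathcal Z_2$ for which there is a solution $y(z)$ in the interior of the ball. By the implicit function theorem, $\Omega$ is open, $y(z)$ is holomorphic, and
$$
\partial_ky_i=\Gamma_{ik}f_k(y_k),\qquad \Gamma=(I-KJ(y(z),z))^{-1}K,\qquad[\Gamma]_z\le C. \tag{A.4}
$$
Call $z$ *good* if $z\in\mathcal Z_1\cap\Omega$ and $\|y(z)-y^0\|_\infty\le r$. The point $0$ is good.

An *additive functional* is a function on $\Omega$ of the form
$$
Q(z)=\sum_i\{h_i(y_i(z))+z_i\tilde h_i(y_i(z))\},
$$
where $h_i$ and $\tilde h_i$ are holomorphic and bounded by $b_i$ within distance $1/L$ of $y_i^0$. For a scalar array $b$, write $\|Ub\|^2=\sum_ju_j^2b_j^2$. With $\ell_i=\nabla h_i(y_i)+z_i\nabla\tilde h_i(y_i)$ and $m=\Gamma'\ell$, we have
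$$
\partial_kQ=\tilde h_k(y_k)+m_k'f_k(y_k),\qquad \|Um\|\le C\|U^{-1}\ell\|\le C\|Ub\|. \tag{A.5}
$$
For $Q$ additive or $Q=y_i$, put
$$
\mathrm{Rem}_k(Q,z)=\sup_{0<|t|\le R}\left|\frac{Q(z+te_k)-Q(z)}t-\partial_kQ(z)\right|.
$$

**Lemma A.3.** *Let $z$ be good, and let $k$ range over the indices with $z_k=0$.*

*(i) For $|t|\le R$, we have $z+te_k\in\Omega$ and $\|y(z+te_k)-y(z)\|_\infty\le CR/D$.*

*(ii) For every $i$ and every additive $Q$,*
$$
\sum_k\mathrm{Rem}_k(y_i,z)^2\le\frac{CR^2}{D^3},\qquad \sum_k\mathrm{Rem}_k(Q,z)^2\le\frac{CR^2}{D^2}\|Ub\|^2.
$$

**Proof.** (i) Passing to $z+te_k$ increases $\sigma$ by at most $2LR/D$, so (A.3) holds at the new point. The change in $Z$ alters $H$ by at most $CR/D$. The change in $U$ affects one block row and one block column, and $[\Gamma^0ZF\Gamma^0]_{z+te_k}\le C$ by (A.2). It therefore alters $H$ by at most $C\sqrt{R/D}$. Hence $z+te_k\in\mathcal Z_2$.

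Along the segment from $z$ to $z+te_k$, the solution moves at speed at most $C/D$ in the maximum norm, by (A.4). Since $CR/D\le r/2$, it stays within $3r/2$ of $y^0$. The implicit function theorem and compactness continue it along the whole segment.

(ii) Write $y^t=y(z+te_k)$ and $\Delta^k=(y^t-y)/t$. All other quantities are evaluated at $z$. The weights $u_j$ only increase along the segment, so integrating (A.4) gives
$$
|\Delta_j^k|\le C/D,\qquad\|U\Delta^k\|^2\le C/D.
$$
Subtracting the two copies of (A.1) and expanding gives
$$
y^t-y=t\,\Gamma_{\cdot k}f_k(y_k^t)+\Gamma\xi,\qquad|\xi_j|\le C|t|^2u_j^2|\Delta_j^k|^2.
$$
For additive $Q$, we also have
$$
Q(z+te_k)-Q(z)=\ell'(y^t-y)+t\tilde h_k(y_k^t)+O\Big(|t|^2\sum_jb_ju_j^2|\Delta_j^k|^2\Big).
$$
Take $a_j=|\Gamma_{ij}|$ when $Q=y_i$, and $a_j=b_j+|m_j|$ when $Q$ is additive. In both cases,
$$
\mathrm{Rem}_k\le CR\Big\{\frac{a_k}D+\sup_t\sum_ja_ju_j^2|\Delta_j^k|^2\Big\}.
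$$
Put $V=\max_j\sum_k\sup_t|\Delta_j^k|^2$, which is finite. By Cauchy–Schwarz, the square of the last sum is at most $(C/D)\sum_ja_j^2u_j^2|\Delta_j^k|^2$. Therefore
$$
\sum_k\mathrm{Rem}_k^2\le CR^2\Big(\frac1{D^2}+\frac VD\Big)\|Ua\|^2. \tag{A.6}
$$
For $Q=y_i$, we have $\|Ua\|^2\le C/D$ and $\sum_k|\partial_ky_i|^2\le C/D$. Since $|\Delta_i^k|\le|\partial_ky_i|+\mathrm{Rem}_k$, it follows that $V\le C/D+C(R/D)^2V$. Hence $V\le C/D$. Substitute this into (A.6) and use (A.5). ∎

### A.3 Revealing the weights in random order

Let $\pi$ be a uniform random permutation, independent of $\eta$. Put
$$
z^s=\sum_{l\le s}\eta_{\pi(l)}e_{\pi(l)},
$$
and let $\mathcal F_s$ be generated by $(\pi(l),\eta_{\pi(l)})_{l\le s}$. Let $\tau$ be the first $s$ at which $z^s$ is not good, or $N$ if there is none. Set $\zeta^s=z^{s\wedge\tau}$. By Lemma A.3(i), $\zeta^s\in\Omega$ for all $s$.

**Lemma A.4.** *Let $Q=y_i$ or let $Q$ be additive. Then $Q(\zeta^s)$ is a martingale, and*
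$$
\mathbb E\big[|Q(\zeta^N)-Q(\zeta^s)|^2\mid\mathcal F_s\big]\le\frac{10}p\,\mathbb E\left[\sum_{k=1}^N|\partial_kQ(\zeta^N)|^2+\sum_{s<l\le\tau}\frac{\sum_k\mathrm{Rem}_k(Q,z^{l-1})^2}{N-l+1}\ \middle|\ \mathcal F_s\right],
$$
*where the last sum over $k$ runs over the indices not yet revealed.*

**Proof.** Let $\mathcal F_s^+$ be generated by $\mathcal F_s$ and all of $\pi$. On $\{\tau\ge l\}$, the disc $\{z^{l-1}+te_{\pi(l)}:|t|\le R\}$ lies in $\Omega$. Also, $\eta_{\pi(l)}$ is independent of $\mathcal F_{l-1}^+$. By Lemma 1, both $Q(\zeta^s)$ and every $\partial_kQ(\zeta^s)$ are bounded martingales for $\mathcal F_s^+$, and hence for $\mathcal F_s$.

The squared $l$th increment of $Q(\zeta^s)$ is at most
$$
2\cdot\mathbf 1\{\tau\ge l\}\,|\eta_{\pi(l)}|^2\big\{|\partial_{\pi(l)}Q(\zeta^{l-1})|^2+\mathrm{Rem}_{\pi(l)}(Q,z^{l-1})^2\big\}.
$$
Jensen's inequality gives
$$
|\partial_{\pi(l)}Q(\zeta^{l-1})|^2\le\mathbb E\big[|\partial_{\pi(l)}Q(\zeta^N)|^2\mid\mathcal F_{l-1}^+\big].
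$$
For the remainder term, note that given $\mathcal F_{l-1}$, the index $\pi(l)$ is uniform on the $N-l+1$ unrevealed indices. Sum over $l>s$, using orthogonality of increments and $\mathbb E|\eta_i|^2\le5/p$. ∎

**Proposition A.5.** *There is an event $\mathcal E$, determined by $\eta$ and of probability at least $1-N^{-\nu}$, on which $\eta$ is good and $\|y(\eta)-y^0\|_\infty\le C\log N/\sqrt{pD}$. For every additive $Q$ with $\nabla Q(0)=0$,*
$$
\mathbb E\big[|Q(\eta)-Q(0)|^2\mathbf 1_{\mathcal E}\big]\le C\|b\|^2/(p^2D).
$$

**Proof.**

*Step 1: The process is rarely stopped.* Fix $i$ and put $M_s=y_i(\zeta^s)-y_i^0$. By (A.4) and Lemmas A.3 and A.4,
$$
\mathbb E\big[|M_N-M_s|^2\mid\mathcal F_s\big]\le\frac Cp\Big(\frac1D+\frac{R^2\log N}{D^3}\Big)\le\kappa^2,\qquad|M_s-M_{s-1}|\le\kappa, \tag{A.7}
$$
where $\kappa=C/\sqrt{pD}$. The first bound also holds at stopping times.

By Doob's inequality, after any stopping time the martingale moves a further distance $2\kappa$ with conditional probability at most $1/4$. When it first does so, it has moved at most $3\kappa$. Iterating, as in the John–Nirenberg inequality, gives $\mathbb P(\max_s|M_s|\ge3\kappa j)\le4^{-j}$.

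Take $j$ of order $\log N$ and a union bound over $i$. Apply Lemma A.2 to each $z^s$, conditionally on $\pi$. We obtain an event $\mathcal E_0$ of probability at least $1-N^{-\nu}/2$ on which, for all $s$,
$$
z^s\in\mathcal Z_1,\qquad\|y(\zeta^s)-y^0\|_\infty\le C\log N/\sqrt{pD}\le r.
$$
By induction, every $z^s$ is good on $\mathcal E_0$, so $\zeta^N=\eta$ there.

Set $\mathcal E=\{\mathbb P(\mathcal E_0\mid\eta)\ge1/2\}$. Then $\mathbb P(\mathcal E^c)\le N^{-\nu}$, and the expectation in the proposition is at most $2\,\mathbb E|Q(\zeta^N)-Q(0)|^2$.

*Step 2: Two weighted bounds.* From now on, $y$, $U$, $Z$, $J$ and $\Gamma$ are evaluated at $\zeta^N$, so that $u_i^2\le1+|\eta_i|$. Let $s$ be the time at which $i$ is revealed, and write
$$
M_N=M_{s-1}+(M_s-M_{s-1})+(M_N-M_s).
$$
The first term is independent of $\eta_i$ and has second moment at most $4\kappa^2$ by Doob's inequality. The second is bounded by $\kappa$. The third is controlled by (A.7), because $\eta_i$ is $\mathcal F_s$-measurable. Since $\mathbb E|\eta_i|\le3$,
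$$
\mathbb E\big[u_i^2|y_i-y_i^0|^2\big]\le C/(pD). \tag{A.8}
$$

Next let $\beta$ be a deterministic vector, and consider $(K'Z\beta)_i=\sum_jK_{ji}'\zeta_j^N\beta_j$. The term $j=i$ contributes at most $C|\beta_i|^2/(pD)^2$ to $\mathbb E[u_i^2|(K'Z\beta)_i|^2]$. The sum of the other terms is bounded by the largest of their unstopped partial sums along $\pi$. That maximum is independent of $\eta_i$ and has second moment at most $Cp^{-1}\sum_j|K_{ji}|^2|\beta_j|^2$. Summing over $i$ gives
$$
\mathbb E\|UK'Z\beta\|^2\le C\|\beta\|^2/(pD). \tag{A.9}
$$

*Step 3: The gradient stays small.* Let $\ell^0$ and $m^0$ be the values of $\ell$ and $m$ at $z=0$. Put $a_j=b_j+|m_j^0|$, so that $\|a\|\le C\|b\|$. The identity $\Gamma-\Gamma^0=\Gamma^0(J-J^0)\Gamma$ gives
$$
m-m^0=\Gamma'\{\ell-\ell^0+(J-J^0)'m^0\}=\Gamma'(Z\beta+\xi).
$$
Here $\beta_j=\nabla\tilde h_j(y_j^0)+F_j'm_j^0$ is deterministic, $|\beta_j|\le Ca_j$, and $|\xi_j|\le Ca_ju_j^2|y_j-y_j^0|$.

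We have $\Gamma'=(I+\Gamma'J')K'$, $\|\Gamma'U\|\le C$ and $\|U^{-1}J'U^{-1}\|\le C$. Therefore
$$
\|m-m^0\|\le C\|UK'Z\beta\|+C\|U^{-1}\xi\|.
$$
Together with (A.5), this yields
$$
\|\nabla Q(\zeta^N)-\nabla Q(0)\|^2\le C\|UK'Z\beta\|^2+C\sum_ja_j^2u_j^2|y_j-y_j^0|^2.
$$
Since $\nabla Q(0)=0$, bounds (A.8) and (A.9) give $\mathbb E\|\nabla Q(\zeta^N)\|^2\le C\|b\|^2/(pD)$. Finally, Lemmas A.3 and A.4 imply
$$
\mathbb E|Q(\zeta^N)-Q(0)|^2\le\frac Cp\Big\{\frac1{pD}+\frac{\log N}{(pD)^2}\Big\}\|b\|^2\le\frac{C\|b\|^2}{p^2D}.\qquad∎
$$

### A.4 Proof of Theorem 2

For the analysis, extend (2.4) to all $i$. This does not affect the sampled coordinates or (2.5). Equations (2.3) and (2.4) then form a system (A.1) in $y=(x,v)$, evaluated at $z=\eta$. Its kernel is $\operatorname{diag}(K_{ij},K_{ij})$, and its two maps are
$$
(x,v)\mapsto\big(g_j(x),\ \nabla g_j(x)v\big),\qquad(x,v)\mapsto\big(g_j(x),\ \nabla g_j(x)v-g_j(x)\big).
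$$
At $z=0$, the solution consists of the true features and $v=0$. The Jacobian there consists of two diagonal copies of the original Jacobian. Hence Assumption 2 holds for this system with a larger $L$.

Proposition A.5 gives existence and the bound in part (i). The Jacobian of the enlarged system is block triangular, and both diagonal blocks equal the Jacobian of (2.3). Lemma A.1 therefore gives invertibility for (2.4), and for the Jacobian of (2.3) averaged over a segment. Both uniqueness claims follow.

For part (ii), take
$$
Q(z)=\sum_i\{\psi_i(x_i(z))+(1+z_i)\nabla\psi_i(x_i(z))'v_i(z)\}.
$$
This functional is additive with bounds $Cb_i$. It satisfies $Q(0)=\sum_i\psi_i(x_i)$ and $Q(\eta)=\sum_i\hat\psi_i$. By (A.4), $\partial_kv_i(0)=-\partial_kx_i(0)$. Since $v(0)=0$, it follows that $\nabla Q(0)=0$. Proposition A.5 gives (3.1). ∎

## Appendix B. Proofs for Downstream Estimation

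**Proof of Theorem 3.** Condition on a population that satisfies Assumption 3. Let $\mathcal A^+$ be the complex $1/(2L)$-neighborhood of $\mathcal A$.

*Step 1: Solving at every parameter value.* Let $\mathcal E_\alpha$ be the event in Theorem 2 at $\alpha$, with $\nu=2d_\alpha+2$. Let $\mathcal E^+$ be the intersection of these events over a $1/N$-net of $\mathcal A^+$ with $O(N^{2d_\alpha})$ points. Then $\mathbb P(\mathcal E^+)\to1$.

Write the system of Section A.4 in terms of the deviation $y-y^0(\alpha)$, and work on $\mathcal E^+$. Within distance $2/N$ of a net point, the $j$th Jacobian block changes by at most $Cu_j^2/N$. Lemma A.1 for that net point therefore still applies. The derivative of the deviation in $\alpha$ has maximum norm at most
$$
C\max_i\|\Gamma_{i\cdot}U\|\Big(\sum_ju_j^2\Big)^{1/2}\le C\sqrt{NR/D}\le C\sqrt N.
$$
The solution thus continues through this neighborhood, moving by $O(N^{-1/2})$. By uniqueness, the local continuations agree with each other and with the solution in Theorem 2. So on $\mathcal E^+$, each $\hat\psi_i(\alpha)$ is holomorphic on $\mathcal A^+$ and bounded by $CRb_i$.

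*Step 2: Uniform bounds.* For a set $V$ of individuals, put
$$
e_V(\alpha)=\frac1N\sum_{i\in V}\{\hat\psi_i(\alpha)-\psi_i(x_i(\alpha),\alpha)\}.
$$
Use (3.1) on $\mathcal E_\alpha$ and the bound from Step 1 on its complement. This gives
$$
\mathbb E\big[|e_V(\alpha)|^2\mathbf 1_{\mathcal E^+}\big]\le\frac C{N^2}\Big(\frac1{p^2D}+R^2N^{1-\nu}\Big)\sum_{i\in V}b_i^2\le\frac{C\rho_N^2}N\sum_{i\in V}b_i^2.
$$
Cauchy's estimates bound $\sup_{\mathcal A}(|e_V|^2+|\partial_\alpha e_V|^2)$ by $C\int_{\mathcal A^+}|e_V|^2$. The same bound in expectation therefore holds for this supremum.

*Step 3: The estimator.* Take $V$ to be the whole population, and let $\hat{\mathcal C}$ be the imputed criterion. By Step 2, $\hat{\mathcal C}-\mathcal C$ is Lipschitz on $\mathcal A$ with constant $O_P(\rho_N)$. Since $\hat{\mathcal C}(\hat\alpha)\le\hat{\mathcal C}(\tilde\alpha)$,
$$
|\hat\alpha-\tilde\alpha|^2/L\le\mathcal C(\hat\alpha)-\mathcal C(\tilde\alpha)\le O_P(\rho_N)|\hat\alpha-\tilde\alpha|.
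$$

*Step 4: Standard errors.* Summing Step 2 over clusters gives $\sup_{\mathcal A}\|\hat\Psi-\Psi\|_{\mathrm F}=O_P(\rho_N)$. The matrices $\Psi$ and $\partial_\alpha\bar\psi$ are bounded and Lipschitz in $\alpha$, with constants at most $CN^{-1}\sum_ib_i\le C$. Hence $\hat\Psi(\hat\alpha)-\Psi(\tilde\alpha)$ and $\hat\Xi-\Xi$ are $O_P(\rho_N)$. Since $\rho_N\le1/(pD)\to0$ and $\Xi'\Xi\succeq I/L$, the claim follows. ∎

Corollary 4 follows from Theorem 3 and Slutsky's theorem.

**Proof of Theorem 5.**

*Step 1: The family.* Form $N/D$ villages of size $D$. In half of them, let the network be complete and set $Y_i=0$. In the other $M_1=N/(2D)$ villages, set $Y_i=1$ and select $k$ disjoint groups of size $h$ per village, where
$$
k=\min\{\lceil8pD\rceil,\lfloor D/16\rfloor\},\qquad h=\lfloor D/(16k)\rfloor.
$$
Thus $8\le k\le9pD$ and $h\ge D/(32k)$. For each pair of groups in the same village, one bit determines whether all links between the two groups are present or none are. These villages have no other links. Give the bits independent uniform distributions.

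*Step 2: Each bit moves the slope.* Among individuals with $Y_i=1$, we have $0\le d_i\le1/16$. Let $\bar d$ and $s^2$ be the mean and variance of these values, and put $\Delta=(D-1)/D-\bar d\in[7/8,1]$. In the whole population, the variance of $d_i$ is $\Delta^2/4+s^2/2\ge1/6$, and its covariance with $Y_i$ is $-\Delta/4$. Therefore
$$
T:=-1/\tilde\alpha_1=\Delta+2s^2/\Delta\in(0,\sqrt2).
$$
For each $i$ with $Y_i=1$, throughout this range of degrees,
$$
\frac{\partial T}{\partial d_i}=\frac2N\Big\{-1+\frac{2s^2}{\Delta^2}+\frac{4(d_i-\bar d)}\Delta\Big\}\le-\frac1N.
$$
Switching a bit on raises $\sum_id_i$ by $2h^2/D$. It therefore lowers $\tilde\alpha_1$ by at least $\delta=h^2/(ND)$.

*Step 3: Many bits stay hidden.* With probability at least $1/2$, at least half of the groups contain no respondent. If $k=\lceil8pD\rceil$, which is the case when $p\le1/144$, there are at least $4pN$ groups. The claim then follows from Markov's inequality, for any survey. Otherwise $h=1$, and the claim follows from independent sampling with $p\le1/2$.

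On this event, convexity shows that the number $B$ of bits joining two such groups satisfies
$$
B\ge B_0:=M_1k^2/16\ge4.
$$
No answer depends on these bits. Conditionally on the survey record, its randomization and all other bits, they remain independent and uniform.

*Step 4: Anti-concentration.* We follow Erdős (1945). By Step 2, the configurations of hidden bits for which $\tilde\alpha_1$ lies in a given half-open interval of length $\delta$ form an antichain. By Sperner's theorem, an antichain in $\{0,1\}^B$ has at most $\binom B{\lfloor B/2\rfloor}\le2^B/\sqrt B$ elements.

An open interval of length $\delta\sqrt{B_0}/4$ is covered by $\lfloor\sqrt{B_0}/2\rfloor$ such intervals, so it has conditional probability at most $1/2$. Every estimator therefore has, with probability at least $1/4$ under the prior, an error of at least
$$
\frac{\delta\sqrt{B_0}}8\ge\frac ck\sqrt{\frac DN}\ge c_0\rho_N.
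$$
The same must hold for at least one network in the family. ∎

## Appendix C. Verification of the Examples

Parts (i) and (ii) of Assumption 2 follow directly from the stated bounds. We check part (iii), and show that the selection rules of Section 3 succeed with probability tending to one when $pD/\log^2N\to\infty$. Here $J=\operatorname{diag}\{\nabla g_j(x_j)\}$, and $c$ is the constant in the examples.

**Examples 1 and 2.** In Example 1, $KJ$ is bounded and $(KJ)^q=0$. System (2.3) is solved one coordinate at a time. In Example 2, $\|KJ\|\le1-c$. System (2.3) is linear, so its locally unique solution is globally unique.

**Example 3.** Work in one village, and let $\circ$ denote the entrywise product. The equation $(I-KJ)(\dot t,\dot s)=(a,b)$ reads
$$
\dot t-\frac{\bar A\dot t}\lambda+\frac{\bar A(\phi\circ\dot s)}{2\lambda^2}=a,\qquad\dot s-\frac{2\lambda\phi'\dot t}{N_m}\mathbf 1=b.
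$$
Eliminating $\dot s$ gives
$$
\Big(I-\frac{\bar A}\lambda+\frac{\phi\phi'}{N_m}\Big)\dot t=a-\frac{\bar A(\phi\circ b)}{2\lambda^2}.
$$
The matrix on the left is symmetric, and its eigenvalues are at least $c$ because $\lambda\le1$. Also $\|\dot s\|\le\|b\|+2\|\dot t\|$. This proves part (iii).

For the selection rule, apply Lemma A.2 with $K=\bar A$, $g=0$ and $f(y)=y$. For any fixed $\epsilon$, with probability tending to one, $\|U\bar A\|\le C$ and $\|U\bar AZ\bar AU\|\le\epsilon$ at $z=\eta$, in all villages simultaneously.

Let $\operatorname{Re}\xi=\lambda-c/2$ and $S=(\xi I-\bar A)^{-1}$. Since $S=\xi^{-1}(I+\bar AS)$ and $S$ commutes with $\bar A$, both $USU^{-1}$ and $U^{-1}SU$ are bounded. Moreover,
$$
U(S\bar AZ)^2U^{-1}=(USU^{-1})(U\bar AZ\bar AU)(U^{-1}SU)(U^{-1}ZU^{-1}),
$$
which has norm at most $C\epsilon<1$. Hence $\xi I-\bar A(I+tZ)$ is invertible for all $t\in[0,1]$.

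No eigenvalue crosses the line $\operatorname{Re}\xi=\lambda-c/2$ as $t$ varies. So $\bar A\operatorname{diag}(w)$ has exactly one eigenvalue, counted with multiplicity, to its right. The solution in Theorem 2 provides an eigenvalue $\sqrt{\hat s}=\lambda+o(1)$, which must be that one. The normalization in Section 3 is the second equation of (2.3). The sign is correct because $N_m^{-1}\sum_i\phi_i\ge c$.

**Example 4.** The vector $m_i=t_i/d_i$ solves $m=G\Lambda(W\beta+\gamma m)$. Consider complex vectors whose entries lie within a small distance $c_1$ of $[0,1]$, and complex parameters within distance $c_2\ll c_1$ of $\mathcal A$. On this set $|\gamma\Lambda'|\le1-c/2$, where $\Lambda'$ is the derivative. Comparison with the nearest real point shows that the map sends the set into itself. It is a contraction in the maximum norm, so its fixed point is bounded and holomorphic in $(\beta,\gamma)$, as Assumption 3 requires.

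The matrix $KJ$ is block triangular, with diagonal blocks $0$ and $\bar A\operatorname{diag}(\gamma\Lambda_j'/d_j)$. Conjugation by $\operatorname{diag}(d)^{1/2}$ turns the second block into
$$
\operatorname{diag}(d)^{-1/2}\bar A\operatorname{diag}(d)^{-1/2}\operatorname{diag}(\gamma\Lambda_j'),
$$
which has norm at most $1-c/2$. Since $c\le d_i\le1$, part (iii) follows.

The pilot equilibrium $\check m$ also solves a contraction. Its maximum error is at most $1/c$ times the largest difference between the averages of the true choice probabilities over sampled friends and over all friends. Bernstein's inequality, with a union bound over individuals and a net in $\mathcal A$, shows that this difference tends to zero in probability, uniformly in the parameter. The same holds for the error of $\check d_i=p^{-1}\sum_{j\in\mathcal S}\bar A_{ij}$.

Thus the pilot $(\check d_i,\check d_i\check m_i)$ and the solution in Theorem 2 are both within $o_P(1)$ of the true features. Every other solution is at distance at least $r$ from them, so the solution nearest to the pilot is the required one. ∎
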